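\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsthm,amsmath,times}

\DeclareMathOperator{\Fac}{Fact}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Cyclic Complexity, Palindromes and Sturmian Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cyclic complexity of an infinite word records how many factors of each
length it has, up to rotation. Cassaigne, Fici, Sciortino and Zamboni proved
that a word $y$ with the cyclic complexity of a Sturmian word $x$ has the same
factors as $x$, up to the names of the letters. We give a short proof of this
theorem. The first few values of the cyclic complexity determine the runs of
zeros in $y$. After that, every value equal to $2$ forces a right special
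factor of $y$ to be a palindrome, and these palindromes occur often enough for
each to determine the next. We also prove the cyclic version of the
Morse-Hedlund theorem, so that the argument relies only on textbook facts about
Sturmian words.
\end{abstract}

\section{Introduction}

A classical way to measure the disorder of an infinite word $x$ is to count its
factors of length $n$. Morse and Hedlund \cite{MH38} showed that this number
$p_x(n)$ is bounded when $x$ is ultimately periodic, and is at least $n+1$
otherwise. The words with $p_x(n)=n+1$ for all $n$ are the Sturmian words. They
encode irrational rotations of the circle \cite{MH40}, and the angle of the
rotation, or slope, determines their set of factors. The function $p_x$ thus
recognizes Sturmian words but carries no information on the slope. The same
holds when factors are counted up to arbitrary permutations of their letters
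\cite{CH73}.

Cassaigne, Fici, Sciortino and Zamboni \cite{CFSZ} proposed counting factors up
to cyclic permutations. The resulting function $c_x(n)$ is the \emph{cyclic
complexity} of $x$. It has since been studied for the Fibonacci and Thue-Morse
words \cite{KR18,Sh23} and extended to other permutation groups
\cite{CPZ17,LPV26}. Two general theorems are established in \cite{CFSZ}. The
first concerns periodicity.

\begin{theorem}\label{thm:per}
The cyclic complexity of an infinite word is bounded exactly when the word is
ultimately periodic.
\end{theorem}

The second, which is the main result of \cite{CFSZ}, says that $c_x$ recognizes
both the Sturmian property and the slope.

\begin{theorem}\label{thm:main}
Suppose that $x$ is Sturmian and that $y$ is an infinite word with $c_y=c_x$.
Then, after a renaming of letters, the factors of $y$ are exactly those of $x$.
Hence $y$ is Sturmian, with the slope of $x$.
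\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} that we know is the original
one. It considers the first length at which the factors of $x$ and $y$ differ,
and follows the next bispecial factor of each word through a six-case analysis.
It then reaches a contradiction in four further cases, the last of which splits
in two and is settled by modular computations in Christoffel arrays.

In this paper we reconstruct the factors of $y$ directly. We first show that
$y$ has the same runs of zeros as $x$. It follows that every long right special
factor $z$ of $y$ extends to both $z01$ and $z10$. If $c_y(|z|+2)=2$, these two
words must be conjugate, which makes $z$ a palindrome. This happens along a
sequence of lengths that at most doubles at each step, and a palindrome is
determined by its second half. So the right special factors of these lengths
are the same in $x$ and $y$, and the theorem follows. No Christoffel arrays,
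periods of central words or continued fractions are needed.

Several ingredients have earlier sources. Lemma~\ref{lem:swap} is part of a
theorem of Pirillo \cite{Pi00}. The equality $c_x(|w|+2)=2$ for a bispecial
factor $w$ is half of \cite[Lemma~9]{CFSZ}, and the other half of that lemma is
proved there by applying Pirillo's criterion to the Sturmian word $x$. Our main
step is to apply the criterion to the unknown word $y$, and to iterate.
Palindromic prefixes whose lengths grow in this way were studied by Fischler
\cite{Fi06}. The graphs in Lemma~\ref{lem:lengths} are those of Arnoux and
Rauzy \cite{AR91}; see \cite{DF22} for the link between their cycles and
conjugacy classes. Finally, the comparison at length $2m+4$ in
Lemma~\ref{lem:gaps} comes from the case $s=2$ of the original proof. We prove
everything that we use from these sources.

\section{Basics}

Alphabets are finite, and infinite words are indexed by $\mathbb N$. We write
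$\Fac(\omega)$ for the set of factors of $\omega$, and call $\omega$
\emph{aperiodic} if it is not ultimately periodic. Words of the form $uv$ and
$vu$ are \emph{conjugate}, and $c_\omega(n)$ is the number of conjugacy classes
that contain a factor of $\omega$ of length $n$. A \emph{palindrome} is a word
equal to its reversal.

Now let the alphabet be $\{0,1\}$. The \emph{weight} of a finite word is its
number of $1$'s; conjugate words have equal weights. An infinite word is
\emph{balanced} if the weights of any two of its factors of equal length differ
by at most $1$. A factor $z$ is \emph{right special} if $z0$ and $z1$ are
factors, \emph{left special} if $0z$ and $1z$ are factors, and \emph{bispecial}
if both conditions hold. Every suffix of a right special factor is right
special. We take for granted only the following classical facts
\cite[Chapters 1 and 2]{Lo02}.

\begin{proposition}\label{prop:basic}
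Let $\omega$ be an infinite binary word.
\begin{enumerate}
\item If $\omega$ is aperiodic, it has a right special factor of every length.
\item $\omega$ is Sturmian if and only if it is aperiodic and balanced.
\item If $\omega$ is Sturmian, it is uniformly recurrent: each factor of
$\omega$ occurs in all sufficiently long factors of $\omega$.
\end{enumerate}
\end{proposition}

\begin{remark}\label{rem:two}
Let $\omega$ be binary and aperiodic, and let $n\geq1$. Then
$\omega_i\neq\omega_{i+n}$ for some $i$, so the factors of length $n$ starting
at $i$ and $i+1$ have different weights. Hence $c_\omega(n)\geq2$. Moreover, if
$c_\omega(n)=2$, then any two factors of length $n$ with equal weights are
conjugate.
\end{remark}

\section{Aperiodic Words Have Unbounded Cyclic Complexity}

We need Theorem~\ref{thm:per} to know that $y$ is aperiodic. As in \cite{CFSZ},
the proof uses a longest run of one letter as a marker. Reducing to two letters
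first avoids the appeal made there to a result on abelian complexity.

\medskip
\noindent{\bf Theorem~\ref{thm:per}.} {\it The cyclic complexity of an infinite
word is bounded exactly when the word is ultimately periodic.}

\begin{proof}
An ultimately periodic word has boundedly many factors of each length. Let
$\omega$ be aperiodic and fix $K\geq1$. We look for $n$ with
$c_\omega(n)\geq K$. For some letter $a$, the word obtained by replacing $a$
with $1$ and all other letters with $0$ is aperiodic. This replacement cannot
increase the cyclic complexity, so we may take $\omega$ binary.

Suppose that some letter, say $0$, has arbitrarily long runs. Choose a prefix
of weight $K$, of length $n$, and slide a window of length $n$ from this prefix
to an occurrence of $0^n$. The weight changes by at most $1$ at each step, so
it takes all the values $0,\dots,K$. Thus $c_\omega(n)>K$.

Otherwise, after deleting a prefix of $\omega$, there are $k,r\geq1$ such that
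$0^k$ occurs infinitely often while $0^{k+1}$ and $1^r$ do not occur. Take $Kr$
suffixes of $\omega$ that begin with $0^k$. They are distinct by aperiodicity,
so their prefixes of some length $N\geq2k$ are distinct. Each of these suffixes
has a prefix that ends in $0$ and has one of the lengths $N,\dots,N+r-1$. Hence
there are $K$ distinct factors of a common length $n\geq 2k$ that begin with
$0^k$ and end in $0$. If two of them were conjugate, we could write them as
$uv$ and $vu$ with $|u|\geq k$ and $v$ nonempty. Then $u$ would begin with
$0^k$ and $v$ would end in $0$, so $vu$ would contain $0^{k+1}$. Therefore
$c_\omega(n)\geq K$.
\end{proof}

\section{Cyclic Complexity Determines the Factors of a Sturmian Word}

We start with the observation that produces palindromes.

\begin{lemma}[Pirillo]\label{lem:swap}
If $z01$ and $z10$ are conjugate, then $z$ is a palindrome.
\end{lemma}

\begin{proof}
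Let $n=|z|+2$. View $z01$ and $z10$ as functions
$f,g\colon\mathbb Z/n\mathbb Z\to\{0,1\}$, with $z$ in positions $2,\dots,n-1$
and the last two letters in positions $0,1$. Then $f-g$ equals $-1$ at $0$,
equals $1$ at $1$, and vanishes elsewhere. It therefore changes sign under
$i\mapsto1-i$, and we may define
\[
h(i)=f(i)-g(1-i)=g(i)-f(1-i).
\]
By hypothesis there is $d$ with $g(i)=f(i+d)$ for all $i$. So $f-g$ sums to
zero over the subgroup generated by $d$. This subgroup must then contain $1$,
that is, $d$ generates $\mathbb Z/n\mathbb Z$. Since
\[
h(i+d)=f(i+d)-g(1-i-d)=g(i)-f(1-i)=h(i),
\]
the function $h$ is constant, equal to $h(0)=0$. Thus $f(i)=g(1-i)=f(1-i)$ for
$i\neq0,1$, as required.
\end{proof}

Let $\omega$ be an aperiodic binary word that avoids $11$. We call $j$ a
\emph{gap} of $\omega$ if $10^j1\in\Fac(\omega)$, and write $J_\omega$ for the
set of gaps. All gaps are positive, and by aperiodicity there are at least two.

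For the rest of the paper $x$ is a Sturmian word. It cannot contain both $00$
and $11$, so we name the letters in such a way that it avoids $11$. Let
$m\geq1$ be its least gap. By balance, $x$ avoids $0^{m+2}$, and so
$J_x=\{m,m+1\}$. Since $x$ is aperiodic, each of the two gaps is somewhere
followed by the other. In other words, $x$ has the factors
\[
s=10^m10^{m+1}1\qquad\text{and}\qquad t=10^{m+1}10^m1 .
\]

\begin{lemma}\label{lem:lengths}
There are integers $2m+1=\ell_1<\ell_2<\cdots$ such that
$\ell_{i+1}\leq2\ell_i$ and $c_x(\ell_i+2)=2$ for every $i$.
\end{lemma}

\begin{proof}
The factors $s$ and $t$ show that $0^m10^m$ is bispecial in $x$. So it suffices
to prove the following: if $w$ is a bispecial factor of length $\ell$
containing both letters, then $c_x(\ell+2)=2$, and $w$ lies in a longer
bispecial factor of length at most $2\ell$.

Consider the Rauzy graph whose vertices are the $\ell+1$ factors of length
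$\ell$ and whose edges are the $\ell+2$ factors of length $\ell+1$, each
leading from its prefix to its suffix. By recurrence it is strongly connected.
Two edges enter $w$ and two leave it, so exactly one edge enters and one leaves
every other vertex. Hence the graph consists of two cycles $U$ and $V$ that
meet only at $w$, with $n=\ell+2$ edges in total. From its first visit to $w$,
the path traced by $x$ is a concatenation of copies of $U$ and $V$. By
aperiodicity it contains $UV$, $VU$, and at least one of $UU$ and $VV$, say
$UU$.

Read cyclically, the closed path $UV$ has $n$ pairs of consecutive edges, each
of which lies in $UV$ or in $VU$. These pairs spell $n$ distinct factors of $x$
of length $n$. They are conjugate to one another, because they all occur in the
word of period $n$ spelled by $UVUV\cdots$. As $x$ has only one more factor of
length $n$, we get $c_x(n)\leq2$. Equality holds by Remark~\ref{rem:two}.

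The word spelled by $U$ begins with $w$ and has length $\ell+|U|$. It is right
special because $UU$ and $UV$ occur, and left special because $UU$ and $VU$
occur. Finally, $w$ is not a power of a letter, so $V$ is not a single edge.
Hence $|U|=\ell+2-|V|\leq\ell$.
\end{proof}

At small lengths, the cyclic complexity simply counts gaps. Put
$\delta_\omega(n)=1$ if $0^n\in\Fac(\omega)$, and $\delta_\omega(n)=0$
otherwise.

\begin{lemma}\label{lem:count}
Let $\omega$ be an aperiodic binary word that avoids $11$, with least gap $g$.
For $1\leq n\leq2g+2$,
\begin{equation}\label{eq:count}
c_\omega(n)=1+\delta_\omega(n)+\bigl|\{j\in J_\omega : j\leq n-2\}\bigr| .
\end{equation}
\end{lemma}

\begin{proof}
Factors of length $n\leq 2g+2$ have weight at most $2$. Weight $0$ contributes
$\delta_\omega(n)$ classes. Weight $1$ contributes exactly one, since some gap
exceeds $g$ and so $0^{g+1}10^g$ is a factor. A factor of weight $2$ is
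conjugate to $10^j10^{n-2-j}$ for some gap $j\leq n-2$. For every such gap we
have $n-2-j\leq g\leq j$. The first inequality shows that $10^j10^{n-2-j}$ is a
factor. The two together show that $j$ is the length of its longest cyclic run
of zeros, so different gaps give different classes.
\end{proof}

\begin{lemma}\label{lem:gaps}
Let $y$ be an aperiodic binary word that avoids $11$, with $c_y(n)=c_x(n)$ for
$n\leq2m+4$. Then $y$ avoids $0^{m+2}$ and $J_y=\{m,m+1\}$.
\end{lemma}

\begin{proof}
We use the values
\[
c_x(n)=2\ \ (1\leq n\leq m+2),\qquad c_x(m+3)=3,\qquad
c_x(2m+3)=2,\qquad c_x(2m+4)\geq4 .
\]
The first two follow from \eqref{eq:count} and the third from
Lemma~\ref{lem:lengths}. For the last, note that $s0$ and $t0$ are factors of
$x$. Their prefixes and suffixes of length $2m+4$, read on a circle, have the
sequences of gaps $(m,m+1,0)$, $(m+1,m,0)$, $(m+1,m+1)$ and $(m,m+2)$. No two
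of these sequences are rotations of each other.

Let $g$ be the least gap of $y$. By \eqref{eq:count}, $c_y(n)=2$ for
$1\leq n\leq g+1$. Since $c_y(m+3)=3$, we have $g\leq m+1$. If $g=m+1$, then
\eqref{eq:count} holds for $y$ up to length $2m+4$. Its right side increases by
at most $1$ from one length to the next, so
$c_y(2m+4)\leq c_y(2m+3)+1=3$, a contradiction.

Thus $g\leq m$, and $2=c_y(g+2)=2+\delta_y(g+2)$. So $y$ avoids $0^{g+2}$, and
$J_y=\{g,g+1\}$. Now \eqref{eq:count} gives $c_y(g+3)=3$, which forces
$g+3>m+2$. Hence $g=m$.
\end{proof}

\noindent{\bf Theorem~\ref{thm:main}.} {\it Suppose that $x$ is Sturmian and
that $y$ is an infinite word with $c_y=c_x$. Then, after a renaming of letters,
the factors of $y$ are exactly those of $x$. Hence $y$ is Sturmian, with the
slope of $x$.}

\begin{proof}
The word $y$ is aperiodic by Theorem~\ref{thm:per}, and binary because
$c_y(1)=2$. It contains $01$ and $c_y(2)=2$, so it omits one of $00$ and $11$.
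We name its letters so that it avoids $11$. By Lemma~\ref{lem:gaps}, both $x$
and $y$ avoid $0^{m+2}$ and have gaps $m$ and $m+1$. Let $(\ell_i)$ be the
sequence of Lemma~\ref{lem:lengths}.

Let $z$ be a right special factor of length $\ell_i$ of either word. As
$\ell_i\geq m+2$, it ends in $10^j$ for some $j$. Since $z1$ is a factor we have
$j\geq m$, and since $z0$ is a factor we have $j\leq m$. So $z$ ends in $10^m$.
Consequently $z0$ can only be followed by $1$, while $z1$ can only be followed
by $0$. Thus $z01$ and $z10$ are factors of the same word, of equal weight, at
a length where the cyclic complexity is $2$. They are conjugate by
Remark~\ref{rem:two}, and $z$ is a palindrome by Lemma~\ref{lem:swap}.

We claim that all right special factors of $x$ and of $y$ of length $\ell_i$
are equal to a single word $z_i$. For $i=1$, the only palindrome of length
$2m+1$ ending in $10^m$ is $z_1=0^m10^m$. If the claim holds for $i$, then a
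right special factor of length $\ell_{i+1}$ is a palindrome ending in $z_i$.
There is at most one such palindrome, because $\ell_{i+1}\leq2\ell_i$. This
proves the claim.

Both words have right special factors of every length, so each $z_i$ is a
factor of both $x$ and $y$. By uniform recurrence, every factor of $x$ occurs
in some $z_i$. Hence $\Fac(x)\subseteq\Fac(y)$. Since $c_y\leq c_x$, the word
$y$ has no additional conjugacy classes, so every factor of $y$ is conjugate to
a factor of $x$. Conjugation preserves weight, so $y$ is balanced, and
therefore Sturmian. The two words then have $n+1$ factors of each length $n$,
and the inclusion is an equality.
\end{proof}

For instance, the Fibonacci word has $m=1$ and $(\ell_i)=(3,6,11,\dots)$, and
the proof recovers in turn $z_1=010$, $z_2=010010$ and $z_3=01001010010$.

We close by noting that the hypothesis was not used in full.

\begin{remark}
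The same proof gives the conclusion of Theorem~\ref{thm:main} for every
aperiodic word $y$ such that $c_y(n)\leq c_x(n)$ for all $n$, with equality for
$n\leq2m+4$. In Lemma~\ref{lem:gaps} the bound $2m+4$ cannot be lowered: by
\eqref{eq:count}, an aperiodic concatenation of the blocks $10^{m+1}$ and
$10^{2m+2}$ has the same cyclic complexity as $x$ up to length $2m+3$.
\end{remark}

\end{document}
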